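\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Stabilizers and GIT quotients]{Stabilizers and the fundamental group of a GIT quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a connected reductive group $G$ act on a polarized smooth projective variety $M$, with nonempty GIT quotient $M/\!\!/G$. Biswas, Hogadi and Parameswaran showed that $M$ and $M/\!\!/G$ have the same algebraic fundamental group and, over $\mathbb C$, the same topological fundamental group. We give a short proof of both statements, the first in every characteristic. It rests on the observation that the set of pairs $(g,m)$ with $gm=m$ is connected.
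\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of any characteristic, and $G$ is a connected reductive affine algebraic group over $k$. Suppose that $G$ acts on an irreducible smooth projective variety $M$, and that $\mathcal L$ is a $G$--linearized very ample line bundle on $M$ whose semistable locus $M^{ss}$ is nonempty. Write
$$
q: M^{ss}\longrightarrow X:=M/\!\!/G
$$
for the quotient morphism. As a rational map on $M$, it is regular outside a closed subset of codimension at least two. Removing such a subset does not change the fundamental group of $M$ \cite[X, 3.3]{SGA}. So $q$ gives a homomorphism of algebraic fundamental groups and, when $k=\mathbb C$, one of topological fundamental groups:
$$
h:\pi_1(M)\longrightarrow\pi_1(X),\qquad
h':\pi_1^t(M)\longrightarrow\pi_1^t(X).
$$

Our purpose is a simpler proof of the following result. Its two parts are Theorem \ref{thm-alg} and Theorem \ref{thm-top} below.

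\begin{theorem}[Biswas--Hogadi--Parameswaran \cite{BHP}]\label{main}
\mbox{}
\begin{enumerate}
\item The map $h$ is an isomorphism.
\item For $k=\mathbb C$, so is $h'$.
\end{enumerate}
\end{theorem}

Li had earlier proved the analogue of (2) for symplectic quotients, using Morse theory and stratifications \cite{Li}. Paul \cite{Pa} has recently obtained the analogue for the $S$--fundamental group scheme in characteristic zero, by an argument that starts from an isomorphism of topological fundamental groups.

We keep the plan of \cite{BHP}, which is to lift the action to a covering of $M$ and then descend the covering to $X$. In \cite{BHP} the lifting uses the simple connectedness of separably rationally connected varieties. The descent in (1) uses a lemma of Luna's type \cite{Dr}, carried over to positive characteristic. The descent in (2) uses resolution of singularities, Serre's theorem on unirational varieties \cite{Se}, the Kempf--Ness description of the quotient \cite{KN}, and Neeman's deformation retraction \cite{Ne}.

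None of these results is needed here. Borel's fixed point theorem shows in a few lines that $\{(g,m)\mid gm=m\}$ is connected (Lemma \ref{connected}). Hence every stabilizer, connected or not, acts trivially on the fibre of a covering. This one argument serves in all characteristics and for coverings of infinite degree. Part (1) then reduces to taking the quotient by a free action of a finite group. For part (2) we add a compactness argument and the convexity of a sum of exponentials.

\section{Coverings and stabilizers}

This section applies to two settings at once. In the \emph{algebraic setting}, maps are morphisms, coverings are finite and \'etale, and points are closed points. In the \emph{classical setting}, $k=\mathbb C$, maps are continuous for the classical topology, coverings may have infinite degree, and $\pi_1$ is to be read as $\pi_1^t$. In both we have \emph{uniqueness of lifts}: two maps from a connected space to a covering are equal if they have the same projection to the base and agree at one point.

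Fix a Borel subgroup $B\subset G$ and a maximal torus $T\subset B$. We use four standard facts.
\begin{itemize}
\item[(a)] Every element of $G$ has a conjugate in $B$. A connected solvable affine group acting on a nonempty complete algebraic set has a fixed point \cite[11.10, 10.4]{Bo}.
\item[(b)] If $Z_0$ is a nonempty Zariski open subset of an irreducible smooth variety $Z$, then $\pi_1(Z_0)\to\pi_1(Z)$ is onto. See \cite[V, 8.2]{SGA}; in the classical setting, the complement has real codimension at least two.
\item[(c)] $G/B$ is simply connected. Indeed, it is smooth and projective, and its big cell is an affine space, so \cite[XI, 1.2]{SGA} applies in the algebraic setting and (b) in the classical one.
\item[(d)] The projections identify $\pi_1(G\times M)$ with $\pi_1(G)\times\pi_1(M)$. In the algebraic setting this holds because $M$ is complete \cite[X, 1.7]{SGA}.
\end{itemize}

From now on $\varphi:M'\to M$ denotes a connected Galois covering, and $\Gamma$ denotes its group. The first proposition is \cite[Proposition 2.1, Lemma 2.2]{BHP}. We shorten the proof given there by taking a $B$--fixed base point.

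\begin{proposition}\label{lift}
The action of $G$ on $M$ lifts to an action on $M'$ that commutes with $\Gamma$.
\end{proposition}

\begin{proof}
Choose a $B$--fixed point $m_0\in M$ and a point $y_0\in\varphi^{-1}(m_0)$. The action map $\theta:G\times M\to M$ is the identity on $\{e\}\times M$, and on $G\times\{m_0\}$ it factors through $G/B$. By (c) and (d), $\theta$ and the projection to $M$ induce the same homomorphism on $\pi_1(G\times M,(e,m_0))$. Therefore $\theta\circ({\rm Id}\times\varphi)$ sends $\pi_1(G\times M',(e,y_0))$ into $\varphi_*\pi_1(M',y_0)$. So it lifts to a map
$$
G\times M'\longrightarrow M',\qquad (g,y)\longmapsto gy,
$$
with $ey_0=y_0$. By uniqueness of lifts, $ey=y$ for all $y$. The identities $g_1(g_2y)=(g_1g_2)y$ and $g_1(\gamma y)=\gamma(g_1y)$, for $\gamma\in\Gamma$, thus hold when $g_1=g_2=e$. By uniqueness of lifts again, they hold everywhere.
\end{proof}

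The next lemma is the main point.

\begin{lemma}\label{connected}
The closed subset
$$
I:=\{(g,m)\in G\times M\mid gm=m\}
$$
is connected.
\end{lemma}

\begin{proof}
We may work in the Zariski topology, since over $\mathbb C$ the two notions of connectedness agree. Let $C$ be a connected component of $I$. The connected group $G$ acts on $I$ by $a\cdot(g,m)=(aga^{-1},am)$, and so it preserves $C$. The image $D$ of $C$ in $G$ is therefore stable under conjugation. It is also closed, because $M$ is complete.

By (a), $D$ contains an element $tu$ with $t\in T$ and $u$ in the unipotent radical of $B$. Let $\lambda:\mathbb G_m\to T$ pair positively with all roots of $B$. Then $\lambda(z)\,tu\,\lambda(z)^{-1}$ tends to $t$ as $z\to0$, so $t\in D$.

The set $\{m\in M\mid (t,m)\in C\}$ is now nonempty and closed, and it is $T$--stable because $T$ centralizes $t$. By (a) it contains a $T$--fixed point $m$. The connected subset $T\times\{m\}$ of $I$ meets $C$, so $(e,m)\in C$. Thus every component of $I$ meets the connected subset $\{e\}\times M$.
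\end{proof}

\begin{corollary}\label{stab}
If $g\in G$ fixes $m\in M$, then $g$ fixes every point of $\varphi^{-1}(m)$.
\end{corollary}

\begin{proof}
The map $(g,y)\mapsto(g,gy)$ is an automorphism of the covering $I\times_MM'\to I$. It is the identity on the fibres over $\{e\}\times M$. Since $I$ is connected, it is the identity.
\end{proof}

\begin{remark}
The corollary amounts to saying that $\varphi$ is trivial over each orbit. In the proof of Proposition 3.1 of the arXiv version of \cite{BHP}, this is inferred from the vanishing of $\pi_1(G)\to\pi_1(M)$. When the stabilizer of $m$ is disconnected, $\pi_1(G)\to\pi_1(Gm)$ is not onto, so a further argument is needed. Over $\mathbb C$ it is provided by \cite[Lemma 4.2]{BHP}, through resolution of singularities and Serre's theorem. Lemma \ref{connected} provides it in every characteristic.
\end{remark}

\section{The algebraic fundamental group}

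We work in the algebraic setting, and first recall the basic theorem on GIT quotients (\cite[Theorem 1.10 and Appendix to Ch.~1]{MFK}, \cite[Ch.~3]{New}). Let $Z$ be a projective $G$--variety with a linearized ample line bundle $\mathcal A$. Then
$$
Z/\!\!/G={\rm Proj}\,\bigoplus_{n\ge0}H^0(Z,\mathcal A^{\otimes n})^G
$$
is projective. The natural morphism $Z^{ss}\to Z/\!\!/G$ is $G$--invariant, affine and surjective, and every $G$--invariant morphism on $Z^{ss}$ factors uniquely through it. Each of its fibres contains exactly one orbit that is closed in $Z^{ss}$, and this orbit lies in the closure of every orbit in the fibre.

\begin{proposition}\label{desc-alg}
The restriction of $\varphi$ over $M^{ss}$ is the pullback by $q$ of a finite \'etale covering of $X$.
\end{proposition}

\begin{proof}
The variety $M'$ is projective and $\varphi^*\mathcal L=M'\times_M\mathcal L$ is ample. By Proposition \ref{lift}, the group $G\times\Gamma$ acts on both. Let $R$ and $R'$ be the section rings of $\mathcal L$ and $\varphi^*\mathcal L$, so that $(R')^\Gamma=R$. The quotient morphism
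$$
q':(M')^{ss}\longrightarrow X':={\rm Proj}\,(R')^G
$$
is $\Gamma$--equivariant, and
$$
X'/\Gamma={\rm Proj}\,(R')^{G\times\Gamma}={\rm Proj}\,R^G=X.
$$

Suppose that $\gamma\in\Gamma$ fixes a point of $X'$. Then $\gamma$ preserves the unique closed orbit $Gy$ over that point, so $\gamma y=gy$ for some $g\in G$. This $g$ fixes $\varphi(y)$, and Corollary \ref{stab} gives $\gamma y=gy=y$. Hence $\gamma=1$. So the finite group $\Gamma$ acts freely on $X'$, and $X'\to X$ is an \'etale $\Gamma$--torsor \cite[V, \S 2]{SGA}.

Invariant sections pull back to invariant sections, so $\varphi^{-1}(M^{ss})\subset(M')^{ss}$. The map
$$
(\varphi,q'):\varphi^{-1}(M^{ss})\longrightarrow M^{ss}\times_XX'
$$
is a morphism of $\Gamma$--torsors over $M^{ss}$, and therefore an isomorphism.
\end{proof}

The rest is formal. The argument for surjectivity is a standard one; compare \cite[Lemma 2.11]{Pa}.

\begin{theorem}\label{thm-alg}
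The map $h:\pi_1(M)\to\pi_1(X)$ is an isomorphism.
\end{theorem}

\begin{proof}
Take a base point in $M^{ss}$, and let $\iota:M^{ss}\to M$ be the inclusion. By the definition of $h$ we have $q_*=h\circ\iota_*$, and $\iota_*$ is onto by (b).

By Proposition \ref{desc-alg}, an element of $\ker q_*$ acts trivially on the fibre of every Galois covering of $M$. So it lies in $\ker\iota_*$. This shows that $h$ is injective.

Now let $H\subset\pi_1(X)$ be an open subgroup containing the image of $q_*$, and let $X_H\to X$ be the corresponding connected covering. Then $q$ lifts to a map $M^{ss}\to X_H$. Since $G$ is connected, uniqueness of lifts shows that this map is $G$--invariant. It therefore factors through a section $X\to X_H$, which forces $H=\pi_1(X)$. The image of $q_*$ is closed, so it is an intersection of such subgroups $H$. Hence $q_*$ and $h$ are surjective.
\end{proof}

\section{Fundamental group in the classical topology}

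We now work in the classical setting. Orbits are Zariski locally closed, so their closures are the same in both topologies. Fix a maximal compact subgroup $K\subset G$, with Lie algebra $\mathfrak k$. Recall that $K$ is connected and that $G=K\exp(\sqrt{-1}\,\mathfrak k)$. Each finite dimensional $G$--module below is given a $K$--invariant Hermitian norm.

The first lemma is well known (see \cite{Ne}). We prove it directly, borrowing from \cite{KN} the idea of looking at shortest vectors.

\begin{lemma}\label{closed}
\mbox{}
\begin{enumerate}
\item If $C\subset M^{ss}$ is closed and $G$--stable, then $q(C)$ is closed.
\item Let $V\subset X$ be open. Every continuous $G$--invariant map from $q^{-1}(V)$ to a Hausdorff space factors through a continuous map on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $M$ in the space of lines in $H^0(M,\mathcal L)^*$. A point $[v]\in M$ is semistable exactly when $0\notin\overline{Gv}$ \cite[Proposition 2.2]{MFK}. So the compact set
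$$
N:=\{[v]\in M\mid \|gv\|\ge\|v\|\ \text{ for all } g\in G\}
$$
lies in $M^{ss}$. Given $[v]\in C$, let $w$ be a shortest vector in $\overline{Gv}$. Then $w\ne0$, $[w]\in N\cap C$ and $q([w])=q([v])$. Thus $q(C)=q(N\cap C)$ is compact, which proves (1).

By (1), a subset of $X$ is closed whenever its inverse image is closed. Hence $q$ is a topological quotient map, and so is $q^{-1}(V)\to V$. A map as in (2) is constant on orbit closures, and therefore on the fibres of $q$. This proves (2).
\end{proof}

The next proof extends a section from a so-called orbit convex neighbourhood. This device was introduced for holomorphic maps by Heinzner \cite{He} and Koras; see \cite[\S 1.1]{Sj}.

\begin{lemma}\label{local}
Every $x\in X$ has an open neighbourhood $V$ such that $\varphi$ has a section over $q^{-1}(V)$.
\end{lemma}

\begin{proof}
Let $O=Gm$ be the closed orbit in $q^{-1}(x)$, and choose $y\in\varphi^{-1}(m)$. By Corollary \ref{stab}, the rule $gm\mapsto gy$ defines a continuous section of $\varphi$ over $O\cong G/G_m$. It extends to a section $\sigma$ over an open tubular neighbourhood $E$ of the submanifold $O\subset M^{ss}$.

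Let $Y$ be the inverse image under $q$ of an affine Zariski neighbourhood of $x$. It is an affine $G$--variety in which $O$ is closed. The algebra $\mathbb C[Y]$ and the ideal of $O$ are each generated by a finite dimensional $G$--submodule. These submodules give equivariant morphisms $a:Y\to W_1$ and $b:Y\to W_2$ to $G$--modules, with $a$ a closed embedding and $b^{-1}(0)=O$. Fix $c>\|a(m)\|$. The map $b$ has no zero on the compact set $\{\|a\|\le c\}\setminus E$. So for small $\varepsilon>0$ the $K$--stable open set
$$
\Omega:=\{z\in Y\mid \|a(z)\|<c,\ \|b(z)\|<\varepsilon\}
$$
satisfies $m\in\Omega\subset E$. We claim that
\begin{equation}\label{equiv}
\sigma(gz)=g\sigma(z)\qquad\text{whenever } z\in\Omega \text{ and } gz\in\Omega.
\end{equation}

Write $g=\kappa\exp(\xi)$ with $\kappa\in K$ and $\xi\in\sqrt{-1}\,\mathfrak k$. On $W_1$ and $W_2$ the element $\xi$ acts as a Hermitian operator. So for any vector $w$, the function $t\mapsto\|\exp(t\xi)w\|^2$ has the form $\sum_j c_je^{r_jt}$ with $c_j\ge0$ and $r_j\in\mathbb R$, and is convex. Since $\exp(t\xi)z$ lies in $\Omega$ for $t=0$ and $t=1$, it does so for all $t\in[0,1]$. As $K$ is connected, we can continue the path $\exp(t\xi)$ to a path $g_t$ from $e$ to $g$ along which $g_tz\in\Omega$. The paths $\sigma(g_tz)$ and $g_t\sigma(z)$ have the same projection and the same starting point. This proves \eqref{equiv}.

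By \eqref{equiv}, the sections $g\circ\sigma\circ g^{-1}$ over the open sets $g\Omega$ agree on overlaps. They define a section over $G\Omega$. The set $C:=M^{ss}\setminus G\Omega$ is closed, $G$--stable and disjoint from $O$. It is therefore disjoint from $q^{-1}(x)$, where every orbit has $O$ in its closure. By Lemma \ref{closed}(1) we may take $V=X\setminus q(C)$.
\end{proof}

\begin{proposition}\label{desc-top}
The restriction of $\varphi$ over $M^{ss}$ is the pullback by $q$ of a covering of $X$.
\end{proposition}

\begin{proof}
By Lemma \ref{local} there are an open cover $\{V_i\}$ of $X$ and sections $s_i$ of $\varphi$ over $q^{-1}(V_i)$. Write $s_i=\gamma_{ij}s_j$. The transition functions $\gamma_{ij}:q^{-1}(V_i\cap V_j)\to\Gamma$ are locally constant, so they are invariant under the connected group $G$. By Lemma \ref{closed}(2) they come from locally constant functions on $V_i\cap V_j$. These form a cocycle, because $q$ is surjective. The principal $\Gamma$--bundle on $X$ defined by this cocycle is the required covering.
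\end{proof}

\begin{theorem}\label{thm-top}
The map $h':\pi_1^t(M)\to\pi_1^t(X)$ is an isomorphism.
\end{theorem}

\begin{proof}
As before, $q_*=h'\circ\iota_*$ and $\iota_*$ is onto. Proposition \ref{desc-top}, applied to the universal covering of $M$, gives $\ker q_*\subset\ker\iota_*$. So $h'$ is injective.

Let $H$ be the image of $q_*$, and let $X_H\to X$ be the corresponding connected covering, which exists because complex varieties are locally contractible. The map $q$ lifts to $X_H$, and the lift is $G$--invariant by uniqueness of lifts. By Lemma \ref{closed}(2) it factors through a section $X\to X_H$. So $H=\pi_1^t(X)$, and $h'$ is surjective.
\end{proof}

\begin{thebibliography}{SGA1}

\bibitem[BHP]{BHP} I. Biswas, A. Hogadi and A. J. Parameswaran, Fundamental group of a geometric invariant theoretic quotient, \emph{Transform. Groups} \textbf{20} (2015), 367--379; arXiv:1410.5156.

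\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, second edition, Graduate Texts in Math. 126, Springer, 1991.

\bibitem[Dr]{Dr} J.-M. Dr\'ezet, Luna's slice theorem and applications, in \emph{Algebraic group actions and quotients}, Hindawi, 2004, 39--89.

\bibitem[He]{He} P. Heinzner, Geometric invariant theory on Stein spaces, \emph{Math. Ann.} \textbf{289} (1991), 631--662.

\bibitem[KN]{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, in \emph{Algebraic geometry (Copenhagen, 1978)}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[Li]{Li} H. Li, The fundamental group of symplectic manifolds with Hamiltonian Lie group actions, \emph{J. Symplectic Geom.} \textbf{4} (2006), 345--372.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[Ne]{Ne} A. Neeman, The topology of quotient varieties, \emph{Ann. of Math.} \textbf{122} (1985), 419--459.

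\bibitem[New]{New} P. E. Newstead, \emph{Introduction to moduli problems and orbit spaces}, Tata Institute of Fundamental Research, 1978.

\bibitem[Pa]{Pa} A. Paul, On numerically flat bundles on GIT quotients, arXiv:2612.41353.

\bibitem[Se]{Se} J.-P. Serre, On the fundamental group of a unirational variety, \emph{J. London Math. Soc.} \textbf{34} (1959), 481--484.

\bibitem[SGA1]{SGA} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Sj]{Sj} R. Sjamaar, Holomorphic slices, symplectic reduction and multiplicities of representations, \emph{Ann. of Math.} \textbf{141} (1995), 87--129.

\end{thebibliography}

\end{document}
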